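\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\def\G{\operatorname{G}}
\def\O{\operatorname{O}}
\def\SO{\operatorname{SO}}
\def\Sp{\operatorname{Sp}}
\def\Spin{\operatorname{Spin}}
\def\SU{\operatorname{SU}}
\def\U{\operatorname{U}}
\def\Aut{\operatorname{Aut}}
\def\der{\operatorname{der}}
\def\diag{\operatorname{diag}}

\begin{document}

\title{Acceptability is decided on a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acceptable group, element-conjugacy, Weyl group, coroot lattice.}
\subjclass[2020]{22E46, 17B22.}

\begin{abstract}
We give a short proof of Jun Yu's theorem that a connected compact Lie group is
acceptable exactly when its derived subgroup is a direct product of copies of
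$\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, $\G_2$ and $\SO(4)$. All the counterexamples come
from one construction inside a maximal torus. As a by-product, acceptability can be
tested on homomorphisms from finite abelian groups to that torus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a compact Lie group $G$. Homomorphisms $\phi_1,\phi_2$ from a group $\Gamma$ to
$G$ are \emph{element-conjugate} when for each $\gamma\in\Gamma$ some $g\in G$
satisfies $\phi_2(\gamma)=g\phi_1(\gamma)g^{-1}$, and \emph{globally conjugate} when
one $g$ serves for all $\gamma$. The group $G$ is \emph{acceptable} if the first
property implies the second whenever $\Gamma$ is finite, and \emph{strongly
acceptable} if it does so for arbitrary $\Gamma$. For connected $G$ we add a weaker
notion: $G$ is \emph{torally acceptable} if the implication holds whenever
$\Gamma=(\mathbb{Z}/N\mathbb{Z})^3$ for some $N\geq1$ and both images lie in one
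maximal torus.

Acceptability was introduced by Larsen \cite{Larsen1,Larsen2}, who settled many
cases. It bears on multiplicity one for automorphic forms \cite{Blasius} and on local
converse theorems \cite{Matringe}. Griess \cite{Griess} and Larsen treated $\G_2$.
Weidner \cite{Weidner} found that $\SO(6)$ is unacceptable, and Chenevier and Gan
\cite{CG} that $\Spin(7)$ is. Yu \cite[Theorem 1.1]{Yu} completed the connected case
by proving the equivalence of (i), (ii) and (iv) below. We give a simpler proof, which
also yields (iii).

\begin{theorem}\label{T:main}
For a connected compact Lie group $G$ the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is strongly acceptable;
\item[(ii)] $G$ is acceptable;
\item[(iii)] $G$ is torally acceptable;
\item[(iv)] $G_{\der}=[G,G]$ is isomorphic to a direct product of groups from the list
\[\SU(n),\quad \Sp(n),\quad \SO(2n+1),\quad \G_2,\quad \SO(4).\]
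\end{itemize}
\end{theorem}

The main work is to show that no other group occurs. Yu does this by computing
centralizers: first in the simple groups, family by family and isogeny type by isogeny
type, and then in central quotients of products. This reduces the problem to several
separately constructed counterexamples, some of which do not lie in a torus. We compute
no centralizers and use a single construction, Lemma \ref{L:key}. It says that if two
points of the torus are displaced by the same element of order two, under Weyl group
elements fixing their doubles, then one Weyl group element displaces both. Applying it
three times shows that $\pi_1(G_{\der})$ is killed by $2$ and restricts the relations
modulo $2$ among orthogonal coroots. The list is then read off from the Dynkin diagram.

Several ingredients have earlier sources. Twisting by a sign character, as in Lemma
\ref{L:key}, is the mechanism behind the examples in \cite{CG}, and the auxiliary point
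$s$ in that lemma is a remnant of Yu's centralizer lemma \cite[Lemma 2.3]{Yu}. The
points used in Lemma \ref{L:orth}(1) and Lemma \ref{L:A3} are those of
\cite[Example 2.2]{Yu} and of Weidner's example, written in terms of coroots. Yu also
argues with central elements of minimal support, and such supports are studied in
general in \cite{BFM}. What appears to be new is the common construction, the length
argument that makes it work in any ambient group, and its use in Lemmas \ref{L:pi1}
and \ref{L:orth}(2) in place of the non-toral examples
\cite[Examples 2.3, 2.6, 2.7]{Yu}. The strong acceptability of the listed groups is
known. We include short proofs, so that only textbook results are quoted.

\smallskip

\noindent{\it Notation and conventions.} We write $Z(G)$ for the center of $G$. For $G$
connected and semisimple we use the following standard facts \cite[V, VI, IX]{Bourbaki}.
Write a maximal torus as $T=V/\Lambda$, with $V$ a real vector space and $\Lambda$ a
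lattice, and give $V$ an inner product invariant under the Weyl group $W$. Roots are
linear forms on $V$ that are integral on $\Lambda$. The coroot $h$ of a root $\alpha$
lies in $\Lambda$, and $\alpha(v)=2\langle v,h\rangle/\langle h,h\rangle$. The coroots
span a sublattice $Q$ of $\Lambda$, which has the set $\Delta$ of simple coroots as a
basis. We regard $\Delta$ as the set of nodes of the Dynkin diagram of $G$. The
universal cover $\tilde G$ has maximal torus $V/Q$, and $G$ is the quotient of
$\tilde G$ by the central subgroup $\Lambda/Q$.

The sign $\equiv$ denotes congruence modulo $\Lambda$. A vector is \emph{rational} if it
lies in $\mathbb{Q}\Lambda$. A set of coroots is \emph{even} if its sum lies in
$2\Lambda$, and a minimal nonempty even set is a \emph{circuit}. The symmetric
difference of two even sets is even, so every even set is a disjoint union of circuits.

\section{The classification in the connected case}

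\subsection{Reductions}

The first lemma is essentially Larsen's \cite[Prop. 1.4]{Larsen1}; see also
\cite[Lemma 2.2]{Yu}.

\begin{lemma}\label{L:center}
Let $H$ be a closed subgroup of $G$ with $G=Z(G)H$. Then $G$ is strongly acceptable if
and only if $H$ is. If $G$ is connected and torally acceptable, then so is $G_{\der}$.
\end{lemma}

\begin{proof}
Every inner automorphism of $G$ is conjugation by an element of $H$. This proves that
strong acceptability passes from $G$ to $H$. Taking $H=G_{\der}$, it also proves the
last assertion.

Conversely, let $H$ be strongly acceptable and let $\phi_1,\phi_2:\Gamma\to G$ be
element-conjugate. On the group
$\Gamma'=\{(\gamma,z)\in\Gamma\times Z(G):\phi_1(\gamma)z\in H\}$ put
$\psi_i(\gamma,z)=\phi_i(\gamma)z$. These homomorphisms take values in $H$ and are
element-conjugate there, so some element of $H$ conjugates $\psi_1$ to $\psi_2$. As
$\Gamma'$ maps onto $\Gamma$, the same element conjugates $\phi_1$ to $\phi_2$.
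\end{proof}

The next lemma is the only place where we use toral acceptability of a semisimple group.

\begin{lemma}\label{L:key}
Let $G$ be connected, semisimple and torally acceptable. Let $x,y,s\in V$ be rational
and let $p,q\in W$. Assume that $p$ and $q$ both fix $2x$, $2y$ and $s$ modulo
$\Lambda$, and that
\[px-x\equiv qy-y.\]
Then there is $w\in W$ with $wx\equiv px$, $wy\equiv qy$ and $ws\equiv s$.
\end{lemma}

\begin{proof}
Choose an even $N$ with $Nx,Ny,Ns\in\Lambda$, and define
$\phi_1,\phi_2:(\mathbb{Z}/N\mathbb{Z})^3\to T$ by
\[\phi_1(a,b,c)=ax+by+cs,\qquad \phi_2(a,b,c)=a\,px+b\,qy+cs.\]
At a point $(a,b,c)$ we have $\phi_2=p\phi_1$ if $b$ is even, and $\phi_2=q\phi_1$ if
$a$ is even. If $a$ and $b$ are odd then $\phi_2=\phi_1$, because
$\phi_2-\phi_1\equiv(a+b)(px-x)$ and $2(px-x)\equiv0$. So the two homomorphisms are
element-conjugate, and $\phi_2=g\phi_1g^{-1}$ for some $g\in G$.

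Both $T$ and $gTg^{-1}$ are maximal tori in the identity component of the centralizer of
the image of $\phi_2$. Multiplying $g$ by an element of this centralizer, we may assume
that $g$ normalizes $T$. Let $w$ be its class in $W$.
\end{proof}

\subsection{The acceptable groups}

The results of this subsection are known \cite{Griess,Larsen1,Yu}. The argument for
$\G_2$ rests on the familiar action of $\Spin(7)$ on the unit octonions (compare
\cite{Chenevier}) and on the classical fact that conjugation by an octonion $a$ has
companion $a^3$ \cite[Chapter 8]{CS}.

\begin{proposition}\label{P:acceptable}
The groups $\SU(n)$, $\Sp(n)$, $\SO(2n+1)$, $\SO(4)$ and $\G_2$ are strongly acceptable.
\end{proposition}

\begin{proof}
In each case let $\phi_1,\phi_2$ be element-conjugate homomorphisms defined on $\Gamma$.

\emph{Classical groups.} Let $K$ be $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$, and let
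$G=\O(n)$, $\U(n)$ or $\Sp(n)$ be the group of $K$-linear isometries of $K^n$. The maps
$v\mapsto\phi_i(\gamma)vk^{-1}$ define two real orthogonal representations of
$\Gamma\times\{k\in K:|k|=1\}$ with the same character. In characteristic zero, a
finite-dimensional semisimple representation of any group is determined by its character
\cite[XVII, \S3]{Lang}. So there is an invertible $K$-linear map $A$ with
$A\phi_1=\phi_2A$. Then $A^*A$ commutes with $\phi_1$, and $A(A^*A)^{-1/2}\in G$
conjugates $\phi_1$ to $\phi_2$. Lemma \ref{L:center} now gives the result for $\SU(n)$
and $\SO(2n+1)$.

\emph{The group $\SO(4)$.} Write its elements as classes $[a,b]$ in
$\Sp(1)^2/\langle(-1,-1)\rangle$, acting on $\mathbb{H}$ by $v\mapsto avb^{-1}$. The map
$v\mapsto\bar v$ lies in $\O(4)\setminus\SO(4)$ and conjugates $[a,b]$ to $[b,a]$. By the
case of $\O(4)$, we need only treat $\phi_1(\gamma)=[a_\gamma,b_\gamma]$ and
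$\phi_2(\gamma)=[b_\gamma,a_\gamma]$. Project to the first factor
$\Sp(1)/\langle-1\rangle\cong\SO(3)$, which is strongly acceptable. We get
$k\in\Sp(1)$ and signs $\epsilon_\gamma$ with $ka_\gamma k^{-1}=\epsilon_\gamma b_\gamma$.
Then $k^{-1}b_\gamma k=\epsilon_\gamma a_\gamma$, so $[k,k^{-1}]$ conjugates $\phi_1$ to
$\phi_2$.

\emph{The group $\G_2$.} View $\G_2=\Aut(\mathbb{O})$ inside the group $\SO(7)$ of
rotations of the octonions that fix $1$. Say that a linear isometry $B$ of $\mathbb{O}$
\emph{covers} $A\in\SO(7)$ if $B(xy)=A(x)B(y)$ for all $x,y$. This relation respects
products and inverses. Each element of $\G_2$ covers itself, and a cover that fixes $1$
lies in $\G_2$. For a unit octonion $a$, the Moufang identities $a(xy)a=(ax)(ya)$ and
$(xy)a=(xa^{-1})(aya)$ show that
\[B_a:y\mapsto aya^2\quad\text{covers}\quad x\mapsto axa^{-1}.\]
For imaginary $a$ the latter maps are the negatives of the reflections of
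$\mathbb{R}^7$, which generate $\SO(7)$. Hence every $A$ has a cover. It is unique up to
sign: a cover of the identity has the form $y\mapsto yb$ with $(xy)b=x(yb)$ for all
$x,y$, which forces $b$ to be real.

Since $\SO(7)$ is strongly acceptable, there are a cover $B$ and signs $\epsilon_\gamma$
with $\phi_1(\gamma)B=\epsilon_\gamma B\phi_2(\gamma)$. The unit octonion $u=B(1)$
satisfies $\phi_1(\gamma)u=\epsilon_\gamma u$. If all signs are $+1$, let $a$ be a cube
root of $u$ in $\mathbb{R}[u]$. Otherwise $u$ is orthogonal to $1$, and we put $a=-u$. In
both cases $a^3=u$ and $\phi_1(\gamma)a=\epsilon_\gamma a$, so that
$\phi_1(\gamma)B_a=\epsilon_\gamma B_a\phi_1(\gamma)$. Thus $g=B_a^{-1}B$ satisfies
$\phi_1(\gamma)g=g\phi_2(\gamma)$. It is a cover fixing $1$, so $g\in\G_2$.
\end{proof}

\subsection{Obstructions to acceptability}

In this subsection $G$ is connected, semisimple and torally acceptable.

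\begin{lemma}\label{L:pi1}
We have $2\Lambda\subset Q$.
\end{lemma}

\begin{proof}
The affine group $\Lambda\rtimes W$ permutes the alcoves of $V$, and its normal subgroup
$Q\rtimes W$ permutes them simply transitively \cite[VI, \S2]{Bourbaki}. So the stabilizer
of an alcove is isomorphic to $\Lambda/Q$. It is also the stabilizer of the mean $s$ of
the vertices of the alcove, a rational interior point. Taking linear parts gives
\[\Omega:=\{w\in W:ws\equiv s\}\cong\Lambda/Q.\]
In particular $\Omega$ is abelian. We must show that $c^2=1$ for every $c\in\Omega$.

Let $L=\Lambda\cap(c-1)V$, a lattice spanning $(c-1)V$. Given $\lambda\in L$, choose a
rational $x$ with $cx-x=\lambda/2$. Lemma \ref{L:key} applies with $y=cx$, $p=c$ and
$q=c^{-1}$, since $c$ fixes $2x\equiv2y$ modulo $\Lambda$ and
$qy-y=-\lambda/2\equiv px-x$. It gives $w\in\Omega$ with $wx\equiv cx$ and
$wcx\equiv x$. Hence $c^2x\equiv cwx=wcx\equiv x$, that is,
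\[\tfrac12(c+1)\lambda=c^2x-x\in L.\]
So the operator $\frac12(c+1)$ on $(c-1)V$ preserves a lattice. It is semisimple, and its
eigenvalues $\frac12(\zeta+1)$, with $\zeta\neq1$ a root of unity, have modulus less than
$1$. Its powers are integral matrices tending to zero, so it is nilpotent and hence zero.
Thus $(c+1)(c-1)=0$.
\end{proof}

\begin{lemma}\label{L:orth}
Let $h_1,\dots,h_m$ be mutually orthogonal coroots, with $m\geq3$.
\begin{itemize}
\item[(1)] The set $\{h_1,\dots,h_m\}$ is not a circuit.
\item[(2)] The sets $\{h_1,h_2\}$ and $\{h_1,h_3\}$ are not both circuits.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (1) or (2) fails; in the second case take $m=3$. Put, respectively,
\begin{align*}
(1)\qquad x&=\tfrac14h_1+\tfrac14h_2, & y&=\tfrac14(h_2+\dots+h_m);\\
(2)\qquad x&=\tfrac14h_1+\tfrac18(h_2+h_3), & y&=\tfrac14h_2.
\end{align*}
Let $p$ be the reflection in $h_1$, and $q$ the product of the reflections in
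$h_2,\dots,h_m$. Both fix $2x$ and $2y$ modulo $\Lambda$; in case (2) this uses that
$\{h_2,h_3\}$ is even. Also $px-x=-\frac12h_1\equiv-2y=qy-y$. By Lemma \ref{L:key} with
$s=0$, there is $w\in W$ with $wx\equiv px$ and $wy\equiv qy$.

We claim that each $v\in\{x,y\}$ is the unique shortest vector in $v+\Lambda$. Write
$v=\sum c_ih_i$, so that $0\leq c_i\leq\frac14$. Suppose that $\lambda\in\Lambda$ and
$|v-\lambda|\leq|v|$. Since roots are integral on $\Lambda$, we have
$\lambda=\lambda_0+\frac12\sum n_ih_i$ with $n_i\in\mathbb{Z}$ and $\lambda_0$ orthogonal
to every $h_i$. Now $|c_i-\frac12n_i|\geq c_i$, with equality only if $n_i=0$ or
$(n_i,c_i)=(1,\frac14)$. So $\lambda_0=0$, and $2\lambda$ is the sum of an even subset of
$\{h_i:c_i=\frac14\}$. The latter set is properly contained in a circuit. Hence
$\lambda=0$, as claimed.

The vectors $p^{-1}wx$ and $q^{-1}wy$ are congruent to $x$ and $y$ and have the same
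lengths as these. By the claim, $wx=px$ and $wy=qy$ in $V$. As $qy=-y$ and $py=y$, we get
\[\langle x,y\rangle=\langle px,qy\rangle=-\langle x,y\rangle.\]
But $\langle x,y\rangle>0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:A3}
The two end nodes of a subdiagram of type $\mathbf{A}_3$ never form an even set.
\end{lemma}

\begin{proof}
Let $U\subset V$ be the span of the three nodes. After rescaling, $U$ has an orthonormal
basis $e_1,e_2,e_3$ in which the middle node is $e_1-e_2$ and the ends are $e_2\pm e_3$.
The three simple reflections generate the group $W_U$ of signed permutations of the $e_i$
with an even number of sign changes. The coordinates of $\lambda\in\Lambda\cap U$ satisfy
$\lambda_i\pm\lambda_j\in\mathbb{Z}$ for $i\neq j$, so $\lambda=0$ or
$|\lambda|\geq\sqrt3/2$.

Choose a rational $s$ on which these three simple roots vanish and the other simple roots
are positive. Its stabilizer in $W$ is $W_U$ \cite[V, \S3.3]{Bourbaki}. We take $s$ so
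short that $ws\equiv s$ implies $ws=s$.

If the ends form an even set, then $e_2\in\Lambda$, and so all $e_i\in\Lambda$. Lemma
\ref{L:key} then applies to $s$ and
\begin{align*}
x&=\tfrac14(e_1+e_2), & p&=\diag(1,-1,-1)\in W_U,\\
y&=\tfrac14(e_2+e_3), & q&=\diag(-1,-1,1)\in W_U,
\end{align*}
since $px-x=qy-y=-\frac12e_2$. We obtain $w\in W_U$ such that $wx-px$ and $wy-qy$ lie in
$\Lambda\cap U$. These vectors have length at most $\sqrt2/2$, so they vanish. Thus
$w(e_1+e_2)=e_1-e_2$ and $w(e_2+e_3)=e_3-e_2$. The only signed permutation doing this is
$\diag(1,-1,1)$, which is not in $W_U$.
\end{proof}

\subsection{Proof of the main theorem}

Denote the simple roots by $\alpha_i$ and their coroots by $h_i$. For adjacent nodes,
$\alpha_k(h_i)=-1$ unless $\alpha_k$ is longer than $\alpha_i$, in which case
$-\alpha_k(h_i)$ is the multiplicity of the edge. A connected Dynkin diagram is a tree with
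at most one multiple edge, and only $\mathbf{G}_2$ has a triple edge.

\begin{proposition}\label{P:circuits}
Let $G$ be connected, semisimple and torally acceptable, and let $J\subset\Delta$ be a
circuit. Then $J$ consists either of one node in a component of type $\mathbf{B}_n$
($n\geq1$, with $\mathbf{B}_1=\mathbf{A}_1$), or of two isolated nodes of the Dynkin
diagram.
\end{proposition}

\begin{proof}
Since $J$ is even, we have
\begin{equation}\label{E:parity}
\sum_{h\in J}\alpha(h)\in2\mathbb{Z}\quad\text{for every root }\alpha.
\end{equation}
Suppose that two nodes of $J$ are adjacent. Then some component of $J$ has at least two
ends. If $h_k$ is such an end and $h_i$ is its neighbor in $J$, then $2+\alpha_k(h_i)$ is
even by \eqref{E:parity}, so $\alpha_k$ is the longer root of a double edge. This cannot
hold at two ends. Hence the elements of $J$ are mutually orthogonal, and $|J|\leq2$ by
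Lemma \ref{L:orth}(1).

If $J=\{h_i\}$, then by \eqref{E:parity} every edge at $h_i$ is double, with $\alpha_i$
the shorter root. So $h_i$ is isolated or is the last node of a component $\mathbf{B}_n$.

Now let $J=\{h_i,h_j\}$, and suppose that a node $h_k$ is adjacent to $h_i$. By
\eqref{E:parity}, the pair $(\alpha_k(h_i),\alpha_k(h_j))$ is $(-1,-1)$ or $(-2,0)$. So the
three nodes form a diagram $\mathbf{A}_3$ or $\mathbf{C}_3$ with $h_k$ in the middle, or
a diagram $\mathbf{C}_2\times\mathbf{A}_1$. Lemma \ref{L:A3} excludes $\mathbf{A}_3$. In
the other two cases, after exchanging $i$ and $j$ if necessary, there are mutually
orthogonal coroots $e_1,e_2,e_3$ with
\[(h_i,h_k,h_j)=(e_1-e_2,\ e_2-e_3,\ e_3)\quad\text{or}\quad(e_1-e_2,\ e_2,\ e_3).\]
The set $\{e_1,e_2,e_3\}$ is even, its sum being $h_i+h_j+2e_2$. None of its one-element
subsets is even, because $\alpha_i(e_1)=-\alpha_i(e_2)=1$ and $J$ is minimal. So it is a
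circuit, contrary to Lemma \ref{L:orth}(1). Hence $h_i$ is isolated, and by symmetry so is
$h_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
A direct product of strongly acceptable groups is strongly acceptable, so Proposition
\ref{P:acceptable} and Lemma \ref{L:center} give (iv)$\Rightarrow$(i). The implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial. We prove (iii)$\Rightarrow$(iv), and
by Lemma \ref{L:center} we may assume that $G$ is semisimple.

By Lemma \ref{L:pi1}, the central subgroup $\Lambda/Q$ of $\tilde G$ is generated by the
classes $z_J$ of $\frac12\sum_{h\in J}h$, where $J$ runs over the circuits in $\Delta$.
These classes are nontrivial and distinct. By Proposition \ref{P:circuits}, each $z_J$ is
either the nontrivial central element of a factor $\Spin(2n+1)$ of $\tilde G$, or the
element $(-1,-1)$ in a product of two factors $\Sp(1)$.

Different circuits involve different factors. For two circuits of size one this holds
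because $\Spin(2n+1)$ has only one nontrivial central element. For circuits of sizes one
and two it holds by minimality, and for two circuits of size two by Lemma
\ref{L:orth}(2). Therefore $G$ is the direct product of groups $\SO(2n+1)$, groups
$\SO(4)$, and those simple factors of $\tilde G$ whose diagrams contain no nonempty even
set.

Consider a factor of the last kind. If it is not $\SU(n)$, $\Sp(n)$ or $\G_2$, its diagram
contains $\mathbf{B}_3$ or $\mathbf{D}_4$. In the usual coordinates the nodes of this
subdiagram are
\[e_1-e_2,\ e_2-e_3,\ 2e_3\qquad\text{or}\qquad e_1-e_2,\ e_2-e_3,\ e_3-e_4,\ e_3+e_4.\]
Replace $e_2-e_3$ by the coroot $e_1+e_2$. The result is a set of three or four mutually
orthogonal coroots. It is even, since its sum is twice the coroot $e_1+e_3$. By Lemma
\ref{L:orth}(1) it is not a circuit, so it splits into two nonempty even sets. The one that
omits $e_1+e_2$ lies in the diagram of our factor, a contradiction. This proves (iv).
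\end{proof}

\end{document}
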